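\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\psil}{\mathrm{P\Sigma L}}
\newcommand{\pgal}{\mathrm{P\Gamma L}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ch}{\mathbf{v}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Cameron-Liebler sets in the groups of the projective line}
\author{Claude}
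\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset of a permutation group is a \textsl{Cameron-Liebler set} if its indicator function lies in the span of the indicator functions of the cosets of point stabilizers. D'haeseleer, Meagher and Pantangi constructed two families of non-canonical Cameron-Liebler sets in $\psl(2,q)$, and asked for a classification in $\psl(2,q)$ and $\pgl(2,q)$. We prove that, for every $q$, all Cameron-Liebler sets in $\pgl(2,q)$ are canonical. For odd $q$ we construct a third family in $\psl(2,q)$, and we prove that for $q>100$ the three families account for all non-canonical Cameron-Liebler sets. This gives the classification for every group between $\psl(2,q)$ and $\pgal(2,q)$ when $q$ is even or $q>100$.
\end{abstract}

\section{Introduction}
\subsection{Background on Cameron-Liebler sets}

Cameron-Liebler sets, or \textsl{CL sets}, first arose as line orbits of collineation groups of $\PG(3,q)$ with as many orbits on lines as on points~\cite{CL}. They are the sets of lines whose indicator function is a linear combination of indicator functions of point-pencils. The same definition makes sense in many other structures, where such sets are also known as Boolean degree one functions~\cite{FI}. In $\PG(3,q)$ there are many examples and no classification is known, although there are arithmetic restrictions on their size~\cite{GM}. In vector spaces of large dimension only the obvious examples occur~\cite{Ihr}; see~\cite{FI26} for recent developments.

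For permutation groups the subject is tied to the Erd\H{o}s-Ko-Rado problem, because every maximum intersecting set in a $2$-transitive group is a CL set~\cite{MSi}. A systematic study of CL sets in permutation groups was made by D'haeseleer, Meagher and Pantangi~\cite{DMP}, whose terminology we follow.

\subsection{CL sets on the projective line}

Let $G\leq\sym(\Omega)$ be transitive and let $n=|\Omega|\geq 3$. The indicator function of $L\subseteq G$ is written $\ch_L$. The sets $G_{a\to b}=\{g\in G: g(a)=b\}$ are the \textsl{stars}, and $\ch_{a,b}$ is the indicator function of $G_{a\to b}$.

\begin{mydef}
A set $L\subseteq G$ is a \textsl{CL set} if $\ch_L$ is in the span of the functions $\ch_{a,b}$. Its \textsl{parameter} is $x=n|L|/|G|$. It is \textsl{canonical} if it is a (possibly empty) disjoint union of stars.
\end{mydef}

The model for all classification results in this area is due to Ellis, Friedgut and Pilpel.

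\begin{thm}[{\cite[Corollary 2]{EFP}}]\label{sym}
Every CL set in $\sym(\Omega)$ is canonical.
\end{thm}

We consider the groups $G$ with $\psl(2,q)\leq G\leq\pgal(2,q)$, acting on $\Omega=\PG(1,q)=\F_q\cup\{\infty\}$. A CL set of parameter one in a $2$-transitive group is a maximum intersecting set~\cite{DMP}. Such sets are known to be canonical in $\pgl(2,q)$ by Meagher and Spiga~\cite{MS}, in $\psl(2,q)$ with $q>3$ by Long, Plaza, Sin and Xiang~\cite{LPSX}, and in all $3$-transitive groups by Pantangi~\cite{Pan}. For larger parameters, the closest earlier work is~\cite{DMP}. It gives non-canonical CL sets in $\psl(2,q)$ of parameter $(q-1)/2$ for odd $q$, and of parameter $(\sqrt q+1)^2/2$ for odd square $q$. In~\cite[Section 10]{DMP} the authors ask for a classification in $\psl(2,q)$ and $\pgl(2,q)$, and in particular whether $\pgl(2,q)$ has any non-canonical CL set. Our first result answers the latter question.

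\begin{thm}\label{thm:pgl}
Let $q$ be any prime power. If $\psl(2,q)\leq G\leq\pgal(2,q)$ and $G$ is $3$-transitive, then every CL set in $G$ is canonical. In particular this holds for $\pgl(2,q)$, and for $\psl(2,q)$ when $q$ is even.
\end{thm}

The remaining groups have $q$ odd and lie in $\psil(2,q)$, the group generated by $\psl(2,q)$ and the field automorphisms. Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=\chi(\infty)=0$. For $\eps\in\{\pm1\}^4$ put
\[
Y_\eps(g)=\tfrac12\big(\eps_1\chi(g(0))+\eps_2\chi(g(\infty))+\eps_3\chi(g^{-1}(0))+\eps_4\chi(g^{-1}(\infty))\big).
\]
If $q$ is a square, a \textsl{Baer subline} is an image of $\PG(1,\sqrt q)$ under $\pgl(2,q)$.

\begin{mydef}\label{def:basic}
Let $q$ be odd and $\psl(2,q)\leq G\leq\psil(2,q)$. The \textsl{basic sets} $M\subseteq G$, and their \textsl{special stars}, are as follows.
\begin{enumerate}
\item[(I)] $M=\bigcup_{a\in\Omega}G_{a\to h(a)}$, where $h\in\pgal(2,q)\setminus\psil(2,q)$. The special stars are those in this union.
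\item[(II)] $M=\bigcup_{a\in A,\,b\in B}G_{a\to b}$, where $q$ is a square and $A,B$ are Baer sublines in different orbits of $\psl(2,q)$. The special stars are those in this union.
\item[(III)] $M=\{g\in G: Y_\eps(g_1gg_2)\geq0\}$, where $\eps_1\eps_2\eps_3\eps_4=-1$ and $g_1,g_2\in\psl(2,q)$. The set on which $Y_\eps(g_1gg_2)=0$ is a union of two disjoint stars (Lemma~\ref{lem:III}), and these are the special stars.
\end{enumerate}
\end{mydef}

Type II is the construction of~\cite[Section 9.1]{DMP}. The set constructed in~\cite[Section 7]{DMP} is a set of type III with both special stars removed. Type I appears to be new. Our main result is that there is nothing else.

\begin{thm}\label{thm:main}
Let $q>100$ be odd and $\psl(2,q)\leq G\leq\psil(2,q)$. A set $L\subseteq G$ is a non-canonical CL set if and only if $L$ or $G\setminus L$ equals $M\setminus K$, where $M$ is a basic set and $K$ is a (possibly empty) disjoint union of special stars of $M$.
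\end{thm}

\begin{cor}\label{cor:param}
For $q$ and $G$ as in Theorem~\ref{thm:main}, there is a non-canonical CL set of parameter $x$ in $G$ if and only if $x$ is an integer and
\[
\Big|x-\frac{q+1}{2}\Big|\leq
\begin{cases}\sqrt q&\text{if $q$ is a square,}\\ 1&\text{otherwise.}\end{cases}
\]
\end{cor}

In Section~\ref{sec:tools} we show that a CL set in a $2$-transitive group is canonical exactly when its indicator function is an \emph{integer} combination of the $\ch_{a,b}$. Theorem~\ref{thm:pgl} is deduced from this in Section~\ref{sec:pgl}. Section~\ref{sec:examples} shows that the basic sets are CL sets. In Section~\ref{sec:parity} we prove that in $\psl(2,q)$ the coefficients can be taken in $\frac12\Z$, and we study the positions where they are not integers. Theorem~\ref{thm:main} is proved in Section~\ref{sec:class}. No computer is used. The groups in $\psil(2,q)$ with $q$ odd and $q<100$ are not classified here; we discuss them in the last section.

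Two ingredients of the method have precedents. Integer combinations of permutation matrices, and intersection numbers modulo a prime, were used by M\"uller and Nagy~\cite{MN} to rule out sharply transitive sets. Sparse integer coefficient matrices were used by Filmus~\cite{Fil} for nearly linear functions on the symmetric group.

\section{Tools from linear algebra}\label{sec:tools}

The rows and columns of $\Omega\times\Omega$ are called \textsl{lines}, and two points on a common line are \textsl{collinear}. For a real matrix $d=(d_{ab})$ indexed by $\Omega\times\Omega$, define a function on $\sym(\Omega)$ by
\[
\hat d(g)=\sum_{a}d_{a,g(a)}.
\]
On $G$ this is $\sum d_{ab}\ch_{a,b}$. Adding a constant to all entries of one line adds that constant to $\hat d$. If $d$ is the indicator matrix of $D\subseteq\Omega\times\Omega$, we write $N_D$ for $\hat d$; it counts the points of $D$ on the graph of $g$.

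Let $\e_a$ be the standard basis vectors and put $\e_{aa'}=\e_a-\e_{a'}$. The \textsl{rectangles} of $d$ are the numbers
\[
\e_{aa'}^Td\,\e_{bb'}=d_{ab}-d_{ab'}-d_{a'b}+d_{a'b'}.
\]
Denote the row sums of $d$ by $\rho_a$, the column sums by $\sigma_b$, and the sum of all entries by $m$. The matrix $d^0_{ab}=d_{ab}-\rho_a/n-\sigma_b/n+m/n^2$ has zero line sums and the same rectangles as $d$. Its squared norm is
\begin{equation}\label{eq:w}
w(d)=\sum_{a,b}d_{ab}^2-\frac1n\sum_a\rho_a^2-\frac1n\sum_b\sigma_b^2+\frac{m^2}{n^2}
=\frac1{4n^2}\sum_{a,a',b,b'}(\e_{aa'}^Td\,\e_{bb'})^2 .
\end{equation}

\begin{lemma}\label{lem:moments}
Let $G$ be $2$-transitive and $F=\kappa+\hat d$, with $\kappa$ a constant. On $G$, the function $F$ has mean $\kappa+m/n$ and variance $w(d)/(n-1)$. Its mean on $G_{a\to b}$ is
\[
\frac{\eta+nd_{ab}-\rho_a-\sigma_b}{n-1},\qquad\text{where }\eta=(n-1)\kappa+m.
\]
\end{lemma}
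\begin{proof}
The graph of a random element of $G$ contains a given point with probability $1/n$, two given non-collinear points with probability $1/(n(n-1))$, and never two collinear points. This gives both means. For the variance we may replace $d$ by $d^0$. Since the entries of $d^0$ outside row $a$ and column $b$ sum to $d^0_{ab}$, the variance is $\frac{w(d)}n+\frac{w(d)}{n(n-1)}$.
\end{proof}

In particular, the mean and the variance do not depend on the $2$-transitive group. So if $F$ vanishes on $G$, then it vanishes on $\sym(\Omega)$ and all rectangles of $d$ are zero.

\begin{prop}\label{prop:criterion}
Let $G$ be $2$-transitive and let $L$ be a CL set with $\ch_L=\kappa+\hat c$ on $G$. Then $L$ is canonical if and only if all rectangles of $c$ are integers.
\end{prop}
\begin{proof}
If $L$ is canonical, then $\ch_L=N_D$ for some $D$, so $c$ has the same rectangles as a $01$-matrix.

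Conversely, assume that the rectangles are integers. Fix $a_0,b_0$ and put $d_{ab}=\e_{aa_0}^Tc\,\e_{bb_0}$. The integer matrix $d$ is obtained from $c$ by adding constants to lines, so $\ch_L$ is the restriction to $G$ of a function $F=k+\hat d$. The constant $k$ is an integer because $\ch_L$ is integer-valued. Hence $F(F-1)\geq0$ on all of $\sym(\Omega)$. By Lemma~\ref{lem:moments}, the mean of $F(F-1)$ on $\sym(\Omega)$ equals its mean on $G$, which is zero. So $F$ is the indicator function of a CL set in $\sym(\Omega)$. That set is canonical by Theorem~\ref{sym}, and so is its intersection with $G$.
\end{proof}

\section{CL sets in $3$-transitive groups}\label{sec:pgl}

Let $P_g=\sum_a\e_a\e_{g(a)}^T$, and let $\Lambda(G)$ be the set of integer combinations of the matrices $P_g$ with $g\in G$. For the entrywise inner product we have $\hat c(g)=\langle c,P_g\rangle$. Thus, if $\hat c$ is integer-valued on $G$, then $\langle c,X\rangle\in\Z$ for all $X\in\Lambda(G)$. We write $\one$ and $J$ for the all-ones vector and matrix. For $a\neq a'$ and $b\neq b'$ define
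\begin{align*}
U_{ab}&=(n-1)\e_a\e_b^T+(\one-\e_a)(\one-\e_b)^T,\\
W&=(n-2)(\e_a\e_b^T+\e_{a'}\e_{b'}^T)+(\one-\e_a-\e_{a'})(\one-\e_b-\e_{b'})^T.
\end{align*}
Expanding the products gives
\begin{equation}\label{eq:UW}
\sum_bU_{ab}-\sum_bU_{bb}+nI=J,\qquad U_{ab}+U_{a'b'}-W=J+\e_{aa'}\e_{bb'}^T.
\end{equation}
A set of permutations is \textsl{sharply transitive} on a set $\Sigma$ if for all $y,z\in\Sigma$ exactly one of its members maps $y$ to $z$.

\begin{prop}\label{prop:lattice}
Let $G$ be $2$-transitive, and assume that a point stabilizer contains a subset that is sharply transitive on the other $n-1$ points.
\begin{enumerate}
\item The matrices $U_{ab}$ and $J$ lie in $\Lambda(G)$, and every CL set in $G$ has an integer parameter.
\item Assume also that the pointwise stabilizer of two points contains a subset that is sharply transitive on the other $n-2$ points. Then all matrices $\e_{aa'}\e_{bb'}^T$ lie in $\Lambda(G)$, and every CL set in $G$ is canonical.
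\end{enumerate}
\end{prop}
\begin{proof}
Translate the first sharply transitive set into $G_{a\to b}$. The sum of its permutation matrices is then $U_{ab}$, and $J\in\Lambda(G)$ by~\eqref{eq:UW}. If $\ch_L=\hat c$, then the parameter of $L$ is $\langle c,J\rangle$, which is therefore an integer. In the same way, a translate of the second set has sum $W$. So $\e_{aa'}\e_{bb'}^T\in\Lambda(G)$ by~\eqref{eq:UW}, all rectangles of $c$ are integers, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgl}]
The translations fix $\infty$ and are sharply transitive on $\F_q$. Let $H\leq\psl(2,q)$ be the group of maps $z\mapsto sz$, with $s$ a non-zero square. If $q$ is even, then $H$ is sharply transitive on $\F_q^*$. If $q$ is odd, then $G$ has an element $h$ that fixes $0$ and $\infty$ and maps $1$ to a non-square. Being semilinear, $h$ interchanges squares and non-squares, so $H\cup hH$ is sharply transitive on $\F_q^*$. Now apply Proposition~\ref{prop:lattice}.
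\end{proof}

\section{Three families of CL sets in $\psl(2,q)$}\label{sec:examples}

From now on $q$ is odd, $\Omega=\PG(1,q)$, $n=q+1$ and $T=\psl(2,q)$. Represent $a\in\F_q$ by the vector $(a,1)$ and $\infty$ by $(1,0)$, and let $[a,b]$ be the determinant of the two representatives. Put
\[
\tau(a,b,c)=\chi\big([a,b][b,c][c,a]\big).
\]
For $a,b\in\F_q$ we have $\tau(\infty,a,b)=\chi(b-a)$. The elements of $\psil(2,q)$ preserve $\tau$, and the other elements of $\pgal(2,q)$ change its sign. Since $\pgl(2,q)$ is sharply $3$-transitive, one ordered triple of distinct points is mapped to another by exactly one element of $T$ if their $\tau$-values agree, and by none otherwise.

In this section $T\leq G\leq\psil(2,q)$, and $\E$ denotes the mean over $G$.

\begin{lemma}\label{lem:I-II}
The basic sets of types I and II are non-canonical CL sets, with parameters $(q+1)/2$ and $(\sqrt q+1)^2/2$ respectively.
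\end{lemma}
\begin{proof}
Let $D$ be the graph of $h$ for type I, and $D=A\times B$ for type II. All elements of $\F_{\sqrt q}$ are squares in $\F_q$. So $\tau$ is constant on the triples of distinct points of a Baer subline, and this constant determines the $T$-orbit of the subline. Hence, for both types, any three pairwise non-collinear points $(a_i,b_i)$ of $D$ satisfy
\begin{equation}\label{eq:reverse}
\tau(a_1,a_2,a_3)=-\tau(b_1,b_2,b_3).
\end{equation}
It follows that $N_D\leq2$ on $G$. Each point of $D$ is non-collinear with exactly $q$ points of $D$, so $\E[N_D(N_D-1)]=|D|/n=\E[N_D]$. Thus the non-positive function $N_D(N_D-2)$ has mean zero. Therefore $N_D$ takes only the values $0$ and $2$, and $\ch_M=\frac12N_D$. The parameter is $|D|/2$. Some rectangle equals $\frac12$, so $M$ is not canonical.
\end{proof}

For type III, we call the rows and columns indexed by $0$ and $\infty$ the four \textsl{sides}. The points of $\{0,\infty\}^2$ are the \textsl{corners}, and the corresponding stars are the \textsl{corner stars}. Write $Y_\eps=\frac12\sum\eps_iX_i$, where $X_1,\dots,X_4$ are the four character values in the definition of $Y_\eps$.

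\begin{lemma}\label{lem:III}
Outside the corner stars, $X_1X_2X_3X_4=1$. If $\eps_1\eps_2\eps_3\eps_4=-1$, then $Y_\eps$ vanishes on two disjoint corner stars and equals $\pm1$ elsewhere on $G$. The basic sets of type III are non-canonical CL sets with parameter $(q+3)/2$.
\end{lemma}
\begin{proof}
Composing with a field automorphism changes neither the $X_i$ nor membership of a corner star. So let $g(z)=(\alpha z+\beta)/(\gamma z+\delta)$ with $\alpha\delta-\beta\gamma=1$. Then
\[
X_1=\chi(\beta\delta),\quad X_2=\chi(\alpha\gamma),\quad X_3=\chi(-\alpha\beta),\quad X_4=\chi(-\gamma\delta).
\]
Outside the corner stars we have $\alpha\beta\gamma\delta\neq0$, so the product is $1$. If $\prod\eps_i=-1$, this gives $Y_\eps=\pm1$ there. On the corner stars we have:
\[
\begin{array}{l|l|l}
G_{0\to0}\ (\beta=0)&X_1=X_3=0&X_4=\chi(-1)X_2\\
G_{\infty\to\infty}\ (\gamma=0)&X_2=X_4=0&X_3=\chi(-1)X_1\\ \hline
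G_{0\to\infty}\ (\delta=0)&X_1=X_4=0&X_3=X_2\\
G_{\infty\to0}\ (\alpha=0)&X_2=X_3=0&X_4=X_1
\end{array}
\]
As $\prod\eps_i=-1$, the two remaining terms of $Y_\eps$ cancel on exactly one star $K_1$ of the first pair and on exactly one star $K_2$ of the second pair. Stars from different pairs are disjoint. So an element of a corner star that is not in $K_1\cup K_2$ has exactly one zero entry, and there $Y_\eps=\pm1$.

For $M=\{g:Y_\eps(g)\geq0\}$ we obtain
\begin{equation}\label{eq:III}
2\ch_M=1+Y_\eps+\ch_{K_1}+\ch_{K_2}.
\end{equation}
Since $\E[Y_\eps]=0$, this is a CL set of parameter $(n+2)/2$. If $\zeta$ is a non-square, the rectangle on rows $0,1$ and columns $1,\zeta$ is $\pm\frac12$, so $M$ is not canonical. Translating by $g_1$ and $g_2$ only permutes the stars.
\end{proof}

Taking complements and removing stars preserve CL sets, and change the rectangles only by signs and integers. So the ``if'' part of Theorem~\ref{thm:main} holds for every odd $q$.

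\begin{remark}\label{rem:twins}
Call two rows \textsl{twins} if all rectangles on these two rows are integers. This relation is not affected by taking complements or removing stars. In type I no two distinct rows are twins. In type II the rows outside $A$ are twins, and in type III with $g_1=g_2=1$ so are the rows indexed by non-zero squares. Hence, for $q\geq5$, type I cannot be obtained from the constructions of~\cite{DMP} by these operations and translations.
\end{remark}

\section{CL sets modulo two}\label{sec:parity}

Fix $a\neq a'$ and $b\neq b'$, and let $W^+$ be the sum of $P_g$ over the $(q-1)/2$ elements $g\in T$ with $g(a)=b$ and $g(a')=b'$. Its entries at $(a,b)$ and $(a',b')$ are $(q-1)/2$. Its entry at $(y,z)$ is $1$ if $\tau(a,a',y)=\tau(b,b',z)\neq0$, and all other entries are zero. Let $\uu_{aa'}$ be the vector with entries $\tau(a,a',z)$, $z\in\Omega$. Then $2W^+=W+\uu_{aa'}\uu_{bb'}^T$, and~\eqref{eq:UW} gives
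\begin{equation}\label{eq:uu}
\uu_{aa'}\uu_{bb'}^T=2W^+-U_{ab}-U_{a'b'}+J+\e_{aa'}\e_{bb'}^T.
\end{equation}

\begin{prop}\label{prop:half}
Let $q\geq7$. If $\hat c$ is integer-valued on $T$, then all rectangles of $c$ lie in $\frac12\Z$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:lattice}(1), the numbers $m=\langle c,J\rangle$ and $t_{ab}=\langle c,U_{ab}\rangle$ are integers. By~\eqref{eq:uu},
\[
\uu_{aa'}^Tc\,\uu_{bb'}\equiv m+t_{ab}+t_{a'b'}+\e_{aa'}^Tc\,\e_{bb'}\pmod{2\Z}.
\]
Fix $b\neq b'$ and let $\mathbf t$ be the vector with entries $t_{ab}+t_{ab'}$, $a\in\Omega$. Put $\mathbf y=\uu_{\infty0}+\uu_{01}+\uu_{1\infty}$ and $\mathbf s=\e_\infty+\e_0+\e_1$. Given $g\in\pgl(2,q)$, add the three congruences in which $(a,a')$ is the image under $g$ of $(\infty,0)$, $(0,1)$ and $(1,\infty)$. The rectangles cancel. Also $\uu_{g(y)g(z)}^T=\pm\uu_{yz}^TP_g$, with a sign that depends only on $g$. So $\mathbf y^TP_g\,c\,\uu_{bb'}$ is an integer, and
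\begin{equation}\label{eq:triangle}
\mathbf y^TP_g\,c\,\uu_{bb'}\equiv m+\mathbf s^TP_g\mathbf t\pmod2\qquad\text{for all }g\in\pgl(2,q).
\end{equation}

For $z\notin\{\infty,0,1\}$, the entry $\mathbf y_z=\chi(z)+\chi(z(z-1))+\chi(1-z)$ is a sum of three signs with product $\chi(-1)$. So it has one of two possible odd values, and these differ by $4$. The $q-2\geq5$ entries in question sum to $-3$, so both values occur. Choose $z,z'\notin\{\infty,0,1\}$ with $\mathbf y_z-\mathbf y_{z'}=4$.

For any $a\neq a'$, Proposition~\ref{prop:lattice}(2) applied to $\pgl(2,q)$ gives integers $\xi_g$ with $\e_{zz'}\e_{aa'}^T=\sum\xi_gP_g$. Comparing row sums shows that $\sum\xi_g=0$. Taking this combination of the congruences~\eqref{eq:triangle}, we find that $4\e_{aa'}^Tc\,\uu_{bb'}$ is even.

This holds for all $b\neq b'$, so $2\e_{aa'}^Tc\,X^T\uu_{\infty0}\in\Z$ for all $X\in\Lambda(\pgl(2,q))$. Take $X=(\e_1-\e_0)\e_{bb'}^T$, for which $X^T\uu_{\infty0}=\e_{bb'}$.
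\end{proof}

This leads us to the following sets.

\begin{mydef}
A set $D\subseteq\Omega\times\Omega$ is a \textsl{parity set} if $N_D$ is congruent modulo $2$ to a constant $\pi(D)$ on $T$. Its \textsl{rows} and \textsl{columns} are the sets $R_a=\{b:(a,b)\in D\}$ and $C_b=\{a:(a,b)\in D\}$. The \textsl{distance} between two rows, or two columns, is the size of their symmetric difference.
\end{mydef}

Lines are parity sets. So are the transpose of a parity set and the \textsl{sum} (symmetric difference) of two parity sets. For $V\subseteq\Omega$ put $\chi_V(a)=\chi(\prod_{z\in V}[z,a])$.

\begin{lemma}\label{lem:parity}
Let $D$ be a parity set.
\begin{enumerate}
\item $|R_a|+|C_b|\equiv\pi(D)\pmod2$ for all $a,b$. In particular, all rows have the same parity, and so do all columns.
\item If $D$ is not empty, then $|D|\geq q$.
\item If $R_a=R_{a'}$ and $V=C_b\triangle C_{b'}$, then $\chi_V(a)=\chi_V(a')$.
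\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $U_{ab}$ is the sum of $q$ matrices $P_g$, $g\in T$, and the graphs of these elements pairwise meet only in $(a,b)$. Summing $N_D$ over them gives $\pi(D)\equiv|D|+|R_a|+|C_b|$. So all rows have the same parity. Since $n$ is even, $|D|$ is even, and (1) follows.

For (2), choose $(a,b)\in D$ if $\pi(D)=0$, and $(a,b)\notin D$ if $\pi(D)=1$. Each of the $q$ graphs then contains a point of $D$ other than $(a,b)$.

For (3), assume $a\neq a'$ and $b\neq b'$. If $a\in V$, then $a'\in V$ and both sides vanish. Otherwise, adding to $D$ the columns indexed by $R_a$ does not change $V$, so we may assume $R_a=R_{a'}=\emptyset$. By (1), the rows are now even and the columns have parity $\pi(D)$. Let $S=\{y:\tau(a,a',y)=1\}$ and $S'=\{z:\tau(b,b',z)=-1\}$. Outside rows $a$ and $a'$, the matrix $W^+$ is the indicator matrix of $(S\times(\Omega\setminus\{b,b'\}))\triangle(\Omega\times S')$. Summing its entries over $D$ gives
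\[
\frac{q-1}2\pi(D)\equiv\sum_{y\in S}|R_y\setminus\{b,b'\}|+\sum_{z\in S'}|C_z|\equiv|V\cap S|+\frac{q-1}2\pi(D)\pmod2.
\]
So $|V\cap S|$ is even. As $|V|$ is also even, $1=\prod_{z\in V}\tau(a,a',z)=\chi_V(a)\chi_V(a')$.
\end{proof}

If $V$ is non-empty and of even size, then the Hasse-Weil bound for the double cover of the projective line branched at $V$ states that
\begin{equation}\label{eq:weil}
\Big|\sum_{a\in\Omega}\chi_V(a)\Big|\leq(|V|-2)\sqrt q.
\end{equation}

\begin{cor}\label{cor:weil}
Suppose that $k$ of the rows of a parity set are equal to one another.
\begin{enumerate}
\item If two columns are at distance $j$, where $0<j<k$, then $2k\leq n-j+(j-2)\sqrt q$.
\item If $k>2$ and some column is at distance $2$ from each of two unequal columns, then $4k\leq n+2\sqrt q$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), let $V$ be the symmetric difference of the two columns. The function $\chi_V$ is non-zero at exactly $n-j$ points, and by Lemma~\ref{lem:parity}(3) it has the same non-zero value at $k$ of them. Now use~\eqref{eq:weil}. In (2) we get distinct $2$-sets $V_1,V_2$ and signs $s_1,s_2$ with
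\[
4k\leq\sum_a(1+s_1\chi_{V_1}(a))(1+s_2\chi_{V_2}(a))\leq n+\Big|\sum_a\chi_{V_1}(a)\chi_{V_2}(a)\Big|.
\]
By~\eqref{eq:weil}, the last term is at most $2\sqrt q$ if $V_1$ and $V_2$ are disjoint, and at most $1$ otherwise.
\end{proof}

A \textsl{frame} is a parity set that is contained in the four sides and whose non-corner points on each side are indexed either by all the non-zero squares or by all the non-squares. All sixteen choices occur. Indeed,
\begin{equation}\label{eq:side}
\sum_{\chi(b)=\pm1}\ch_{0,b}=\tfrac12(1\pm X_1-\ch_{0,0}-\ch_{0,\infty}),
\end{equation}
and similarly for the other sides. As each corner is on two sides, the even-valued function~\eqref{eq:III} is an integer plus $\hat d$, for an integer matrix $d$ whose odd entries form a frame. Adding sides gives the other choices.

\section{Classification of the CL sets in $\psl(2,q)$}\label{sec:class}

In this section $q>100$ is odd and $r=\sqrt q$. We will often use that $n\geq102$, $r>10$ and $r+3<0.13n$. Let $L$ be a non-canonical CL set in $T$, and put $\Phi=2\ch_L-1$. We attach a parity set to $L$, determine this set, and then recover $L$ from it.

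\subsection{A smallest coefficient matrix}

By Proposition~\ref{prop:half}, and the normalization used in the proof of Proposition~\ref{prop:criterion}, we can write $\Phi=\kappa+\hat d$ with $\kappa$ an integer and $d$ an integer matrix. Choose such an expression with $\sum d_{ab}^2$ minimal, and use the notation $\rho_a,\sigma_b,m,\eta$ of Section~\ref{sec:tools}. Let $D$ be the set of positions of the odd entries of $d$. It is a parity set with $\pi(D)\equiv\kappa+1$. By Proposition~\ref{prop:criterion} some rectangle of $d$ is odd, so $D$ is not a sum of lines.

Adding $\pm1$ to a line cannot decrease $\sum d_{ab}^2$, so $|\rho_a|,|\sigma_b|\leq n/2$. Since $\Phi^2=1$, Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:norm}
w(d)+q(\kappa+m/n)^2=q.
\end{equation}
For each $(a_0,b_0)$, the matrix with entries $\e_{aa_0}^Td\,\e_{bb_0}$ also represents $\Phi$, with another integer constant. By~\eqref{eq:w}, its sum of squares is $4w(d)$ on average. Hence $|D|\leq\sum d_{ab}^2\leq4q$.

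Define
\[
\nu(j)=\frac{j(n-j)}n,\qquad\psi(j)=\frac j2-\frac{\min(j,n/2)^2}n.
\]
On $[0,n]$ the function $\psi$ is non-negative, and on $[0,n/2]$ it is concave and symmetric about $n/4$. An ordered pair of columns at distance $j$ gives $2j(n-j)$ odd rectangles in~\eqref{eq:w}. Therefore
\begin{equation}\label{eq:dist}
\sum_{b,b'}\nu(|C_b\triangle C_{b'}|)\leq2nq.
\end{equation}
The same holds for rows, and the left side does not change when lines are added to $D$.

By~\eqref{eq:w}, equation~\eqref{eq:norm} can be rewritten as
\[
\sum_{a,b}d_{ab}^2-\frac1n\sum_a\rho_a^2-\frac1n\sum_b\sigma_b^2+\frac{\eta^2+q\kappa^2}n=q.
\]
Consider a line $\ell$ with entries $v_1,\dots,v_n$. Call $j=|D\cap\ell|$ its \textsl{size}, let $s=|\sum v_i|\leq n/2$, and put $\mathrm{ex}(\ell)=\frac12\sum v_i^2-s^2/n-\psi(j)$. The last equation becomes
\begin{equation}\label{eq:Delta}
\Delta:=q-\sum_\ell\psi(|D\cap\ell|)=\frac{\eta^2+q\kappa^2}n+\sum_\ell\mathrm{ex}(\ell).
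\end{equation}
Since $\sum v_i^2\geq j$ and $\sum v_i^2\geq2s-j$, we have
\begin{equation}\label{eq:excess}
\mathrm{ex}(\ell)\geq\frac{\min(j,n/2)^2-s^2}n,\qquad\text{and}\qquad\mathrm{ex}(\ell)\geq\nu(s)-\nu(j)\quad\text{if }s\geq j.
\end{equation}
In particular $\mathrm{ex}(\ell)\geq0$ for every line, and so
\begin{equation}\label{eq:budget}
\sum_\ell\psi(|D\cap\ell|)\leq q.
\end{equation}

\subsection{The parity set of a CL set}

\begin{lemma}\label{lem:box}
If at least $2n/3$ rows of $D$ are equal, or at least $2n/3$ columns are equal, then $D=A\times B$, where $|A|=|B|=t$ and $r+1\leq t<r+3$.
\end{lemma}
\begin{proof}
By symmetry we may assume that it is the rows. Add columns to $D$ to obtain a parity set $D'$ in which these rows are empty. Let $A$ index the non-empty rows of $D'$, so $|A|\leq n/3$. By Corollary~\ref{cor:weil}(1), the distance $j$ between two unequal columns of $D'$ satisfies
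\begin{equation}\label{eq:theta}
\theta(|A|)\leq j\leq|A|,\qquad\text{where }\theta(u)=\frac{(r+1)^2-2u}{r-1}.
\end{equation}
We have $\theta(n/3)=(n/3+2r)/(r-1)>5$ and $\nu(5)>9/2$. So, by~\eqref{eq:dist}, some column differs from fewer than $4q/9<n/2$ columns. Make this column empty by adding rows, all of which are indexed by elements of $A$. Call the result $D'$ again, and let $A$ and $B$ index its non-empty rows and columns. Then $|A|\leq n/3$ and $|B|<n/2$, and~\eqref{eq:theta} still holds. Neither set is empty, as $D$ is not a sum of lines.

Keep in~\eqref{eq:dist} only the pairs formed by an empty and a non-empty column. This gives
\[
\nu(|B|)\,\nu(\theta(|A|))\leq q.
\]
So $\nu(|B|)<2q/9<\nu(n/3)$, and $|B|<n/3$. The roles of rows and columns are now symmetric, and we may assume $|A|\leq|B|=t$. Then $\nu(t)\nu(\theta(t))\leq q$.

On $[r+3,n/3]$ the function $\nu(u)\nu(\theta(u))$ is a product of positive concave functions. So it is log-concave, and its minimum is at an endpoint. At $u=n/3$ it exceeds $\frac{2n}9\cdot\frac92>q$. Since $\theta(r+3)=r+1-\frac4{r-1}>r$, at $u=r+3$ it exceeds
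\[
\nu(r+3)\nu(r)>r(r+3)\Big(1-\frac{2r+3}{r^2}\Big)=q+r-9-\frac9r>q.
\]
Hence $t<r+3$. By~\eqref{eq:theta}, each non-empty column has more than $r$ elements, so it misses at most two elements of $A$. Two such columns are at distance at most $4$, so they are equal, again by~\eqref{eq:theta}. Thus $D'=A\times B$. The inequality $|A|\geq\theta(|A|)$ says that $|A|\geq r+1$. Both $|A|$ and $|B|$ are even by Lemma~\ref{lem:parity}(1), so $|A|=|B|$.

It remains to show that $D=D'$. Write $D$ as the sum of $A\times B$, $i$ rows and $k$ columns. The sum of all $2n$ lines is empty, so we may assume $i+k\leq n$. The sum of the added lines has at least $(i+k)(n-\frac{i+k}2)$ points, and at most $4q+t^2<5.7n<6n-18$ points. So $i+k\leq5$.

Each added line has size at least $n-t-5>0.82n$, and contributes more than $0.16n$ to~\eqref{eq:budget}. There are more than $0.82n$ columns that are not added and do not meet $A\times B$. Each has size $i$ and contributes at least $0.45i$. The same holds for rows, with $k$ in place of $i$. Together these lines contribute at least $n(i+k)/2$, so $i+k\leq1$. If $i+k=1$, then at least $2t-1>2r$ further lines have size between $t-1\geq r$ and $t+1<n/4$. Each contributes at least $\psi(r)>0.4r$. The total is then more than $n/2+0.8q$, which contradicts~\eqref{eq:budget}.
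\end{proof}

\begin{lemma}\label{lem:frame}
If the hypothesis of Lemma~\ref{lem:box} fails, then either $D$ is the graph of a permutation, or $D$ becomes a frame when $L$ is replaced by $g_1Lg_2$ for suitable $g_1,g_2\in T$.
\end{lemma}
\begin{proof}
Call a line \textsl{short} if its size is at most $2$, \textsl{long} if its size is at least $n/2-3$, and \textsl{medium} otherwise. Nine long lines would contain at least $9(n/2-3)-20>4q$ points of $D$. So there are at most $8$ long lines.

\paragraph{Step 1: at most $n/2-1$ rows are equal, and likewise for columns.}
Give a line of size $j$ the score $\min(j,4)$. If the line is not long, then $\psi(j)\geq0.46\min(j,4)$. So by~\eqref{eq:budget} the total score is at most $q/0.46+32<8n/3$.

Let $k<2n/3$ be the largest number of equal rows. The rows score at least $n$ if they are odd, and at least $2(n-k)$ if they are even; in either case this is more than $2n/3$. Suppose that no two rows are at distance $2$. In the odd case, all rows of size $1$ are equal. In the even case, either no row is empty or no row has size $2$. So the rows score at least $\min(3n-2k,\,2n,\,4n-4k)$. This number is more than $4n/3$, and it equals $2n$ if $k\leq n/2$. The same statements hold for columns.

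It follows that two rows or two columns are at distance $2$, say two columns. Then $k\leq n/2-1$ by Corollary~\ref{cor:weil}(1). If no two rows were at distance $2$, the total score would exceed $2n+2n/3$. So two rows are at distance $2$, and the bound for columns follows in the same way.

\paragraph{Step 2: at most $18$ lines are not short.}
Suppose that there are $\lambda$ long rows, $\mu$ medium rows and $k_0$ empty rows. Then
\begin{equation}\label{eq:rows}
\sum_a\psi(|R_a|)\geq
\begin{cases}
(n-\lambda)(\frac12-\frac1n)+\mu(1-\frac8n)&\text{if the rows are odd,}\\[2pt]
(n-k_0-\lambda)(1-\frac4n)+\mu(1-\frac{12}n)&\text{if the rows are even.}
\end{cases}
\end{equation}
By Step 1, both bounds are at least $\frac n2-1-\frac4n-\lambda+\mu(1-\frac{12}n)$. The same is true for the columns, with numbers $\lambda'$ and $\mu'$. As $\lambda+\lambda'\leq8$, inequality~\eqref{eq:budget} gives $(\mu+\mu')(1-\frac{12}n)\leq9+\frac8n$. So $\mu+\mu'\leq10$, as required.

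If the rows are even, the same estimates give $n-k_0-\lambda-4\leq\frac n2+\frac4n+\lambda'$. So in that case more than $n/2-13>0.3n$ rows are empty. The same holds for columns.

\paragraph{Step 3: the short lines.}
Suppose that all lines are odd and none is long. By~\eqref{eq:budget} and~\eqref{eq:rows}, $n-2+(\mu+\mu')(1-\frac8n)\leq q$, so $\mu+\mu'\leq1$. Then all rows or all columns have size $1$, and $|D|=n$. As no line is empty, $D$ is the graph of a permutation.

In every other case, more than $0.3n$ rows are equal or more than $0.3n$ columns are equal. If some line is even, this was shown in Step 2. If all lines are odd and, say, column $b$ is long, then at least $n/2-3-17>0.3n$ rows equal $\{b\}$.

By symmetry, assume that more than $0.3n$ rows are equal. Since $1.2n>n+2r$, Corollary~\ref{cor:weil}(2) shows that no column is at distance $2$ from two unequal columns. If the columns are even, an empty column occurs by Step 2. So, for either parity, the short columns take at most two values, and two values must be at distance $2$. By Steps 1 and 2 there are exactly two values, and each occurs at least $n/2-17>0.3n$ times. We can therefore repeat the argument with rows and columns interchanged, and obtain the same conclusion for the short rows.

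\paragraph{Step 4: $D$ is a frame.}
Replacing $L$ by $g_1Lg_2$ permutes the rows and the columns by arbitrary elements of $T$. So we may assume, both for the short rows and for the short columns, that the two values are $\emptyset$ and $\{0,\infty\}$, or $\{0\}$ and $\{\infty\}$. The four sides are then not short.

By Lemma~\ref{lem:parity}(3) with $V=\{0,\infty\}$, equal short rows $R_a=R_{a'}$ have $\chi(a)=\chi(a')$. There are more than $(q-1)/2$ short rows, so one value occurs only at squares and the other only at non-squares. The same holds for columns. Hence there is a frame $D_0$ that agrees with $D$ on every short line. By Step 2, the parity set $D\triangle D_0$ has at most $9\cdot9<q$ points. By Lemma~\ref{lem:parity}(2), $D=D_0$.
\end{proof}

\subsection{From the parity set to the CL set}

The list in Theorem~\ref{thm:main} is closed under $L\mapsto g_1Lg_2$. So we may now assume that $D$ is the graph of a permutation, a product $A\times B$ as in Lemma~\ref{lem:box}, or a frame.

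\begin{lemma}\label{lem:small}
We have $|\eta|<0.24n$ and $|\kappa|\leq2$. If $D$ is not a frame, all entries of $d$ lie in $\{0,\pm1\}$. If $D$ is a frame, all non-corner entries lie in $\{0,\pm1\}$, and the non-zero non-corner entries on any one side are equal.
\end{lemma}
\begin{proof}
We first check that $\Delta<5.5$. For a permutation, $\Delta=1$. For a product, $\Delta=q-t^2(1-2t/n)$. This decreases with $t$ on $[0,n/3]$, and at $t=r+1$ it equals $(5q+4r+1)/n<5.5$. For a frame, the lines other than the sides have size at most $2$ and total size $2(q-1)$, so $\Delta\leq q-(q-1)(1-4/n)<5$.

The bounds on $\eta$ and $\kappa$ now follow from~\eqref{eq:Delta}, which also gives $\mathrm{ex}(\ell)<5.5$ for every line. By~\eqref{eq:excess}, the size $j$ and the absolute sum $s$ of a line satisfy the following.
\begin{enumerate}
\item If $j\leq r+3$, then $s<n/4$, because $\nu(n/4)-(r+3)>0.0575n>5.5$.
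\item If $j\leq2$, then $s\leq8$, because $\nu(9)-2>5.5$.
\item If $j\geq n/2-1$, then $s>n/2-13$, because $s^2>n^2/4-6.5n$.
\end{enumerate}
The mean of $\Phi$ on a star lies in $[-1,1]$, so Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:star}
|\eta+nd_{ab}-\rho_a-\sigma_b|\leq q.
\end{equation}
If $(a,b)$ is on a line of size at most $r+3$, it follows that $n|d_{ab}|<q+0.24n+n/4+n/2<2n$. This covers all positions except the corners of a frame.

Finally, let $D$ be a frame. If a non-zero non-corner entry on a side had sign opposite to the sum of that side, then the left side of~\eqref{eq:star} would exceed $n+(n/2-13)-8-0.24n>q$.
\end{proof}

We need two classical results on finite fields of odd order.

\begin{thm}[Carlitz~\cite{Car}]\label{carlitz}
A permutation $f$ of $\F_q$ that fixes $0$ and $1$ and satisfies $\chi(f(b)-f(a))=\chi(b-a)$ for all $a,b$ is a field automorphism.
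\end{thm}

\begin{thm}[Blokhuis~\cite{Blo}]\label{blokhuis}
Let $q$ be a square. A set of $\sqrt q$ elements of $\F_q$ that contains $0$ and $1$, and in which all differences are squares, is the subfield $\F_{\sqrt q}$.
\end{thm}

\begin{lemma}\label{lem:liftI}
If $D$ is the graph of a permutation or a product, then $L$ or its complement is a basic set of type I or II with a disjoint union of special stars removed.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:parity}(1) we have $\pi(D)=0$, so $\kappa$ is odd and hence $\kappa=\pm1$. Complementing $L$ negates $\kappa$ and $d$, so assume $\kappa=-1$. Let $D^-\subseteq D$ be the set of positions where $d_{ab}=-1$, and put $H=N_{D^-}$. Then $2\ch_L=N_D-2H$.

Each point of $D$ is non-collinear with exactly $q+e$ points of $D$, where $e=0$ for a permutation and $e=(t-1)^2-q\geq0$ for a product. So $N_D-2$ has mean $e/q$ on each star indexed by a point of $D$. Taking means over $T$ in the identity
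\[
0=(N_D-2H)(N_D-2H-2)=(N_D-4H)(N_D-2)+4H(H-1)
\]
gives
\[
0=\frac{e\,(|D|-4|D^-|)}{nq}+4\,\E[H(H-1)].
\]
For a product, $|D|-4|D^-|=2m-t^2$. This is positive, since $m=q+\eta>0.75q$, while $\Delta\geq0$ gives $t^2\leq q/(1-2t/n)<1.5q$. As $H(H-1)\geq0$, we conclude in both cases that $e=0$ and that $H$ takes only the values $0$ and $1$. So the stars indexed by $D^-$ are pairwise disjoint.

Since $e=0$, we also have $\E[N_D(N_D-2)]=0$. As $N_D$ is even on $T$, it takes only the values $0$ and $2$. Thus $L$ is the union of the stars indexed by $D$, with those indexed by $D^-$ removed. Moreover, no graph of an element of $T$ contains three points of $D$, so~\eqref{eq:reverse} holds.

Suppose that $D$ is the graph of $h$. Let $g\in\pgl(2,q)$ agree with $h$ at $\infty,0,1$. By~\eqref{eq:reverse}, $g\notin T$ and $g^{-1}h$ preserves $\tau$. By Theorem~\ref{carlitz}, $g^{-1}h$ is a field automorphism. So $h\in\pgal(2,q)\setminus\psil(2,q)$.

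Suppose that $D=A\times B$. Since $e=0$, the number $q$ is a square and $t=\sqrt q+1$. By~\eqref{eq:reverse}, $\tau$ is constant on the triples of distinct points of $A$, and takes the opposite value on those of $B$. Use an element of $\pgl(2,q)$ to map $A$ to a set containing $\infty,0,1$. On this set the constant is $\tau(\infty,0,1)=1$, so its finite points form $\F_{\sqrt q}$ by Theorem~\ref{blokhuis}. The same applies to $B$. So $A$ and $B$ are Baer sublines in different $T$-orbits.
\end{proof}

\begin{lemma}\label{lem:liftIII}
If $D$ is a frame, then $L$ is a basic set of type III with zero, one or two special stars removed.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:small} and~\eqref{eq:side}, we have $\Phi=Y_\eps+\Psi$ for some $\eps\in\{\pm1\}^4$, where
\[
\Psi=\kappa'+\sum_{a,b\in\{0,\infty\}}\gamma_{ab}\ch_{a,b}
\]
with real $\kappa'$ and $\gamma_{ab}$. Let $\zeta$ be a non-square. Conjugation by $z\mapsto\zeta z$ preserves $T$ and $\Psi$, and it negates $Y_\eps$. So both $\Psi+Y_\eps$ and $\Psi-Y_\eps$ take values in $\{\pm1\}$. That is, at each element of $T$ one of $\Psi$ and $Y_\eps$ is $0$ and the other is $\pm1$.

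Suppose that $\prod\eps_i=1$. By Lemma~\ref{lem:III}, $Y_\eps$ is even outside the corner stars, so it vanishes there and $\E[Y_\eps^2]\leq4/n$. But the coefficient matrix of $Y_\eps$ has $4(q-1)$ entries $\pm\frac12$. Its sides have sum $0$, and its other lines have sum at most $1$ in absolute value. By~\eqref{eq:w} and Lemma~\ref{lem:moments}, $\E[Y_\eps^2]\geq(q-1)(1-2/n)/q>4/n$, a contradiction.

So $\prod\eps_i=-1$. Evaluating outside the corner stars gives $\kappa'=0$. Evaluating at elements that lie in exactly one corner star gives $\gamma_{ab}=\pm1$ for the two special stars, and $\gamma_{ab}=0$ for the other two. The lemma follows by comparison with~\eqref{eq:III}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:param}]
The listed sets are non-canonical CL sets by Section~\ref{sec:examples}. Conversely, let $L$ be a non-canonical CL set in $G$. The set $L\cap T$ is a CL set in $T$ with the same coefficient matrix, so it is non-canonical by Proposition~\ref{prop:criterion}. By Lemmas~\ref{lem:box}, \ref{lem:frame}, \ref{lem:liftI} and~\ref{lem:liftIII}, there is a listed set $L'\subseteq G$ with $L\cap T=L'\cap T$. Since $\ch_L-\ch_{L'}$ vanishes on $T$, it vanishes on $G$ by Lemma~\ref{lem:moments}. So $L=L'$.

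Stars are pairwise disjoint exactly when their indices lie on one line. So the number of special stars removed can be any number from $0$ up to $1$, $\sqrt q+1$ and $2$ for types I, II and III respectively. The corollary now follows from the parameters in Lemmas~\ref{lem:I-II} and~\ref{lem:III}, since complementation replaces $x$ by $q+1-x$.
\end{proof}

\section{Future Research}

We do not expect the bound $q>100$ to be best possible, but some bound is needed. The group $\psl(2,7)$, acting on $8$ points, is a subgroup of $\mathrm{AGL}(3,2)$. If $\Pi$ is an affine plane and $a\in\Pi$, then $\frac12N_{\Pi\times\Pi}-N_{\{a\}\times\Pi}$ takes only the values $0$ and $1$; this example comes from the affine construction in~\cite[Section 5]{DMP}. Its rows form two classes of twins, in the sense of Remark~\ref{rem:twins}, while types I and III have at least three classes. So it is not in the list of Theorem~\ref{thm:main}.

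\begin{question}
For which odd $q<100$ does $\psl(2,q)$ have a non-canonical CL set that is not listed in Theorem~\ref{thm:main}?
\end{question}

It is asked in~\cite{DMP} whether a CL set in a $2$-transitive group can have a parameter that is not an integer. Proposition~\ref{prop:lattice}(1) rules this out for $\psl(2,q)$ for every $q$. It also rules it out for the unitary, Suzuki and Ree groups in their usual $2$-transitive actions, where a point stabilizer again has a subgroup that is regular on the remaining points. In these groups the matrices $U_{ab}$ show that the rectangles of a CL set lie in $\frac1n\Z$, but we have no analogue of Proposition~\ref{prop:half}.

\begin{question}
Which of the $2$-transitive unitary, Suzuki and Ree groups have non-canonical CL sets?
\end{question}

\end{document}
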